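\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\wm}{w_{\max}}
\newcommand{\ASAGA}{\textsc{Asaga}}
\newcommand{\Hogwild}{\textsc{Hogwild}}
\newcommand{\Kro}{\textsc{Kromagnon}}
\newcommand{\Kat}{\textsc{Katyusha}}
\newcommand{\WK}{\textsc{Wildkat}}
\newcommand{\SGD}{\textsc{Sgd}}
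\newcommand{\SDCA}{\textsc{Sdca}}

\title{The Optimal Running Time of Asynchronous Parallel\\ Incremental Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lock-free optimization methods are designed so that cores do not wait for slow iterations. For finite sums, their theory does not reflect this advantage. The known linear rates degrade with the largest delay, assume that what a core reads is independent of what it samples, and are no better than those of synchronous mini-batching.
We determine, up to logarithmic factors, the optimal time needed to minimize a smooth strongly convex sum of $n$ functions on $p$ cores when the duration of an iteration depends on the sample. With condition number $\kappa$, mean duration $\bar w$, maximum duration $\wm$ and no sparsity, it is
\[
\frac{\bar w}{p}\big(n+\sqrt{n\kappa}\big)+\wm+\sqrt{\kappa\,\bar w\,\wm}\,.
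\]
We also find the dependence on sparsity. The lower bound holds for all zero-respecting algorithms. The upper bound is attained by an accelerated method with lock-free inner loops, sparse inconsistent reads and an adaptive scheduler. It has a near-linear speedup over the best sequential method for $p\le\sqrt{n\bar w/\wm}$, even on dense ill-conditioned problems, and it can be polynomially faster than every synchronous uniform mini-batch method.
Our main tool is an analysis of lock-free gradient steps in which the delays do not appear. We show that the total effect of stale reads is controlled by the $2$-variation of the path of the shared memory, and we bound this variation by chaining.
\end{abstract}

\section{Introduction}
We want to minimize a \emph{finite sum} on a machine with $p$ cores and a shared memory:
\begin{equation}\label{eq:problem}
\min_{x\in\R^d} f(x),\qquad f(x):=\frac1n\sum_{i=1}^n f_i(x).
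\end{equation}
The $f_i$ are convex and $L$-smooth, $f$ is $\mu$-strongly convex with minimizer $x^*$, and $\kappa:=L/\mu$. Each $f_i$ depends only on a set of coordinates $S_i$. Sparsity is measured by $\Delta:=\frac1n\max_v|\{i:v\in S_i\}|\in[1/n,1]$. On one core, the optimal number of gradient evaluations is $n+\sqrt{n\kappa}$ up to logarithms \citep{katyusha,ws16}.

On several cores, a popular approach is to let each of them read and update the shared vector without locks, as in \Hogwild\ \citep{hogwild}, \Kro\ \citep{mania} and \ASAGA\ \citep{leblond}. Leblond et al.\ prove a linear speedup under conditions on $\Delta$ and on the \emph{overlap} $\tau$, the largest number of iterations that can start while another is running. They also point out three gaps between this theory and practice. First, the proofs need the vector read by a core to be independent of its sample, which fails when only the coordinates in $S_i$ are read. Second, ill-conditioned problems require a small $\Delta$, while $\Delta$ is of order one on all their data sets. Third, iterations have unequal lengths, and the measured $\tau$ is far larger than $p$. They conjecture that a useful indicator is the ratio $R$ of the maximum iteration time to the mean iteration time.

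Behind these gaps is a basic question: how fast can $p$ cores solve~\eqref{eq:problem} when iterations have unequal lengths, and does asynchrony help? Suppose that processing a sample takes time at most $\bar w$ on average and at most $\wm=R\bar w$ in the worst case. We show that the answer, up to logarithmic factors, is
\begin{equation}\label{eq:T}
\cT:=\frac{\bar w}{p}\big(n+\sqrt{n\kappa}\big)+\wm\Big(1+\sqrt{\kappa\min\{\Delta,1/R\}}\Big).
\end{equation}
The first term is the optimal sequential time divided by $p$. The second cannot be reduced by adding cores. For dense data, it says that each of the $\sqrt\kappa$ steps of an accelerated method costs the \emph{geometric mean} of $\bar w$ and $\wm$. A synchronous step on a large batch costs $\wm$.

\paragraph{\textit{Contributions.}}
In Section~\ref{sec:model}, we set up a model with inconsistent sparse reads and a scheduler that sees every sample drawn so far. It has no independence assumption and no bound on the overlap.

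In Section~\ref{sec:loop}, we analyze a loop of plain lock-free gradient steps in this model (Theorem~\ref{thm:loop}). The admissible step size depends on how many cores can work on the same coordinate simultaneously, and not on how stale their reads are. This applies to \Hogwild\ and to the epochs of \Kro\ with sampling before reading.

In Section~\ref{sec:wk}, we build on this result an accelerated method, \WK, whose expected running time is $\tO(\cT)$ (Theorem~\ref{thm:wk} and Corollary~\ref{cor:time}). Like \Kro, it separates its lock-free loops by barriers. The time spent waiting at them is included in the bound.

In Section~\ref{sec:lower}, we prove that every zero-respecting algorithm needs time $\Omega(\cT)$ (Theorem~\ref{thm:lower}). We also show that synchronous uniform mini-batching can be slower than $\cT$ by a factor of order $n^{1/4}$ (Proposition~\ref{prop:sync}).

\paragraph{\textit{Related Work.}}
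Table~\ref{tab} compares the closest results in terms of the overlap. The best lock-free rate we know for~\eqref{eq:problem} is that of \citet{zhou}, who accelerate \Kro. Their speedup condition is the same as for \ASAGA. They keep the independence assumption and note that no way to avoid it is known. Mini-batch \Kat\ \citep{katyusha} with batch size $b$ needs $\tO(n+\sqrt{n\kappa}+b\sqrt{L_f/\mu})$ gradients, where $L_f\le\Delta L$ is the smoothness constant of $f$. This already gives the branch of~\eqref{eq:T} with $\Delta$. The branch with $1/R$, which is the active one on dense data, is new.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Method & Iterations, up to logarithms & Reads\\
\midrule
\ASAGA\ \citep{leblond} & $n+\kappa(1+\tau\sqrt\Delta)$ & independent of the sample\\
\citet{zhou} & $n+\sqrt{\kappa(n+n\tau\sqrt\Delta)}$ & independent of the sample\\
\Kat, batch size $\tau$ & $n+\sqrt{\kappa(n+\Delta\tau^2)}$ & synchronous\\
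\WK\ (Corollary~\ref{cor:overlap}) & $n+\sqrt{\kappa(n+\tau\min\{p,\Delta\tau\})}$ & adaptive scheduler\\
\bottomrule
\end{tabular}
\caption{Guarantees for an overlap $\tau<n/10$. In the last two rows, each barrier is charged $\tau$ iterations. The last row has more logarithmic factors than the others.}
\label{tab}
\end{table}

Several works weaken the assumptions for \SGD, whose rates are sublinear. \citet{stich} improve the sparsity condition to $\tau\Delta=\cO(1)$. \citet{alistarh} allow an adaptive scheduler in shared memory and obtain a slowdown governed by $\sqrt{p\tau}$, for gradients with bounded second moment. In the parameter server model, \citet{mishchenko} and \citet{koloskova} replace $\tau$ by the number of workers, using bounded gradients or delay-dependent step sizes. \citet{dahan} treat data-dependent delays with bounded gradients. For coordinate descent, the independence assumption is addressed by \citet{sun}.

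Optimal running times were studied by \citet{tyurin} and, for nonconvex finite sums, by \citet{freya}. There the durations belong to the workers, so a slow computation can be ignored or given to another worker. Neither is possible when the duration belongs to the sample. We credit the techniques that we borrow where we use them.

\paragraph{\textit{Notation.}}
We write $f'$ for the gradient of $f$ and $[x]_v$ for coordinate $v$ of $x$. The vector $|x|$ has coordinates $|[x]_v|$. A superscript $+$ denotes the value of a variable after one pass or one round. The notation $\tO$ hides powers of logarithms of the parameters, including $d$ and the accuracy.

\section{A Framework without Independence or Bounded Overlap}\label{sec:model}

\subsection{Executions and Labels}
Our algorithms are sequences of \emph{parallel loops}. In a loop, each core repeatedly takes the next available task. The loop ends with a \emph{barrier} when all tasks are complete. The central example is Algorithm~\ref{alg:loop}, which is run on convex $L$-smooth functions $h_1,\dots,h_m$. When discussing it, we write $S_j$ for the set of coordinates on which $h_j$ depends. Its indices are either independent and uniform in $\{1,\dots,m\}$, or form a uniform permutation, in which case $T=m$.

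\begin{algorithm}[t]
\caption{Lock-free loop}\label{alg:loop}
\begin{algorithmic}[1]
\FOR{a total of $T$ iterations, \textbf{in parallel}}
\STATE Draw the next index $j$
\STATE $[\hat x]_{S_j}=$ inconsistent read of $x$ on $S_j$
\STATE $g=h_j'(\hat x)$
\STATE For each $v\in S_j$: $[x]_v\leftarrow[x]_v-\gamma[g]_v$ \hfill // one atomic addition per coordinate
\ENDFOR
\end{algorithmic}
\end{algorithm}

An execution is a sequence of atomic \emph{events}: drawing an index, reading one coordinate, or adding to one coordinate. A scheduler decides which core performs the next event.

\begin{assumption}[adaptive scheduler]\label{asm:sched}
The decisions of the scheduler may depend on the problem, on independent randomness, and on everything that has happened so far, including the indices already drawn. The scheduler has no other information on future draws.
\end{assumption}

We make this assumption throughout. It allows the scheduler to inspect a sample, suspend its core in the middle of a read or a write, and resume it at the very end of the loop.

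We number the events of a loop from $0$ and let $X(s)$ be the content of the memory just before event $s$. As in \citet{mania}, iterations are labeled $t=0,\dots,T-1$ in the order of their draws. Iteration $t$ has index $j_t$, read $\hat x_t$ and gradient $g_t$. Its first event is $s_t$ and its last is $s_t'-1$. We let $s_T$ be the total number of events and $X(s_T)$ the final content of the memory. Instead of a virtual iterate, we study
\[
x_t:=X(s_t),\qquad 0\le t\le T.
\]
After conditioning on the past of the loop and on the randomness of the scheduler, $x_t$ is a function of $j_0,\dots,j_{t-1}$. In contrast, $\hat x_t$ may depend on $j_t$ and on later indices.

\subsection{Contention and Running Time}
\begin{definition}[Contention]
Iteration $t$ is \emph{active} at $s$ if $s_t\le s<s_t'$. A loop has \emph{contention} at most $c$, for an integer $c\ge1$, if in every execution and for all $s$ and $v$, at most $c$ iterations $t$ with $v\in S_{j_t}$ are active at $s$.
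\end{definition}
The value $c=p$ is always valid, so this is not a restriction on the scheduler.

A \emph{task} on sample $i$ consists of at most one evaluation of $f_i'$ and $\cO(1+|S_i|)$ other operations. Our convergence results hold whatever the durations of the tasks. To state running times, we use the following assumption.

\begin{assumption}[durations]\label{asm:time}
A task on sample $i$ lasts at most $w_i$, where $\frac1n\sum_iw_i\le\bar w$ and $\max_iw_i\le\wm$. The ratio $R:=\wm/\bar w$ lies in $[1,n]$.
\end{assumption}

All cores are busy until the last task of a loop has started. Hence a loop on samples $i_1,\dots,i_m$, barrier included, lasts at most
\begin{equation}\label{eq:graham}
\frac1p\sum_{j=1}^m w_{i_j}+\wm .
\end{equation}
This is the list scheduling bound of \citet{graham}. It shows that barriers are affordable when a loop contains about $pR$ tasks. The difficulty is to make good use of such a long loop, during which a read can be stale by up to the full length of the loop.

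\section{Delay-Free Analysis of a Lock-Free Loop}\label{sec:loop}

\subsection{Convergence Results}
Let $h:=\frac1m\sum_jh_j$. Fix any point $u\in\R^d$ and define
\[
\psi_j(x):=h_j(x)-h_j(u)-\langle h_j'(u),x-u\rangle\ge0,\qquad \sigma^2:=\frac1m\sum_{j=1}^m\|h_j'(u)\|^2 .
\]
We measure the progress of the loop by
\[
e_t:=\E\,\psi_{j_t}(x_t),\qquad \cE:=\sum_{t<T}e_t,\qquad Q^2:=\sum_{t<T}\E\|\psi_{j_t}'(\hat x_t)\|^2 .
\]

\begin{theorem}[Guarantee for a lock-free loop]\label{thm:loop}
Let $T\ge2$, $J:=\lceil\log_2T\rceil$ and $\Gamma:=2^{16}J^2$. If Algorithm~\ref{alg:loop} has contention at most $c$ and $\gamma\le1/(\Gamma cL)$, then
\begin{multline*}
\E\|x_T-u\|^2+\frac\gamma2\cE+\frac{\gamma}{10L}Q^2\\
\le\|x_0-u\|^2-2\gamma T\langle h'(u),x_0-u\rangle+\Gamma\gamma^2\big(cT\sigma^2+T^2\|h'(u)\|^2\big).
\end{multline*}
\end{theorem}

When $u$ minimizes $h$, this has the form of the usual inequality for sequential \SGD, with $L$ and $\sigma^2$ multiplied by $\Gamma c$.

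\begin{corollary}[\Hogwild\ and \Kro]\label{cor:hog}
Suppose that indices are independent and are drawn before reading.
\begin{enumerate}
\item For \Hogwild\ with $\gamma\le1/(\Gamma pL)$ and $\sigma^2=\frac1n\sum_i\|f_i'(x^*)\|^2$,
\[
\frac1T\sum_{t<T}\E f(x_t)-f(x^*)\le\frac{2\|x_0-x^*\|^2}{\gamma T}+2\Gamma p\gamma\sigma^2 .
\]
\item For an epoch of \Kro\ with reference point $x_0$, $\gamma=1/(16\Gamma pL)$ and $T\ge256\Gamma p\kappa$, the same left-hand side is at most $\frac12(f(x_0)-f(x^*))$.
\end{enumerate}
\end{corollary}

\paragraph{\textit{Comparison to related work.}}
\begin{itemize}
\item \citet{leblond} need $\gamma L=\cO(1/(1+\tau\sqrt\Delta))$ and independent reads. Theorem~\ref{thm:loop} needs neither, at the price of the factor $\Gamma c$.
\item The second part of Corollary~\ref{cor:hog} gives a linear rate if the next reference point is a uniformly chosen $x_t$. Recording this point is an idealization, like the choice of a random read in earlier analyses. \WK\ does not need it, since it only uses the memory at barriers.
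\item There is no conflict with the slowdown of order $\tau$ shown by \citet{alistarh}. One very stale write limits the accuracy that a single loop can reach, and we will only ask each loop for a modest contraction.
\end{itemize}

\subsection{Proof Outline of Theorem~\ref{thm:loop}}
The usual argument bounds the error of a read by the sum of the last $\tau$ updates. This ignores the fact that a core which is slow performs few iterations. We charge the error of each iteration to the motion of the memory during its lifetime. Lifetimes on one core are disjoint, which leads to the following quantity.

The \emph{$2$-variation} of a finite real sequence $y$ is the seminorm
\[
\sV(y):=\max\Big(\sum_k\big(y(r_{k+1})-y(r_k)\big)^2\Big)^{1/2},
\]
where the maximum is over all finite sequences $r_0\le r_1\le\cdots$. Set $V^2:=\E\sum_v\sV([X]_v)^2$. Let $\osc_v[r,r']$ be the difference between the largest and smallest values of $[X(s)]_v$ for $r\le s\le r'$. Define $\omega_t\in\R^d$ by $[\omega_t]_v:=\osc_v[s_t,s_t']$ for $v\in S_{j_t}$, and $[\omega_t]_v:=0$ otherwise.

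\begin{lemma}[Staleness in terms of variation]\label{lem:stale}
In every execution and for every $v$, we have $\sum_t[\omega_t]_v^2\le c\,\sV([X]_v)^2$.
\end{lemma}

Let $\bar g_t:=h_{j_t}'(x_t)$ be the gradient that an instantaneous read would give, and set
\[
G:=\Big(\E\sum_t\|g_t\|^2\Big)^{1/2}+\Big(\E\sum_t\|\bar g_t\|^2\Big)^{1/2},\qquad
M:=\sqrt{3c}\,G+2\sqrt T\sigma+T\|h'(u)\| .
\]
We next compare the memory with $u$, and also with its own past values. The second comparison is borrowed from the last-iterate analysis of \citet{shamirzhang}.

\begin{lemma}[Master inequalities]\label{lem:master}
We have
\begin{equation}\label{eq:global}
\E\|x_T-u\|^2\le\|x_0-u\|^2-2\gamma T\langle h'(u),x_0-u\rangle-2\gamma\cE+2\gamma MV .
\end{equation}
Moreover, for every deterministic family $\mathcal I$ of disjoint intervals $[a,b]\subseteq[0,T-1]$ with integer ends,
\begin{equation}\label{eq:local}
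\sum_{[a,b]\in\mathcal I}\E\|x_b-x_a\|^2\le2\gamma\sum_{[a,b]\in\mathcal I}(b-a)e_a+2\gamma MV .
\end{equation}
\end{lemma}

The error $2\gamma MV$ in~\eqref{eq:local} is paid once for the whole family. The lifetimes chosen by the scheduler are not deterministic intervals, so we decompose the path along $J$ dyadic scales, as in the variational Rademacher--Menshov inequality \citep{lewko}. We represent each dyadic block by the label at which $e_t$ is smallest. This makes the sum on the right of~\eqref{eq:local} at most $2\cE$ at every scale.

\begin{lemma}[Bound on the variation]\label{lem:chain}
$V\le8J\sqrt{\gamma\cE}+12J^2\gamma M$.
\end{lemma}

Finally, smoothness bounds $M$ in terms of $\cE$ and $V$. When $\gamma cLJ^2$ is small, these two inequalities can be solved, and the term $-2\gamma\cE$ in~\eqref{eq:global} absorbs the part of $2\gamma MV$ that depends on $\cE$. The complete proof is in Appendix~\ref{apx:loop}.

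\section{An Optimal Accelerated Method}\label{sec:wk}
A synchronous method uses a batch of $m$ samples for one gradient step, of size at most about $1/L$ on dense data. We use it for a \emph{proximal} step of size up to about $m/(pL)$, which Theorem~\ref{thm:loop} allows us to compute in $\tO(1)$ lock-free passes. When $m\approx pR$, the step can be $R$ times longer, and acceleration turns this into a gain of $\sqrt R$.

\subsection{Lock-Free Proximal Steps}
Given convex $L$-smooth functions $\phi_1,\dots,\phi_m$ with $m\ge2$, we want to approximate
\begin{equation}\label{eq:prox}
u:=\arg\min_x\ \frac1m\sum_{j=1}^m\phi_j(x)+\frac1{2\lambda}\|x-q\|^2 .
\end{equation}
We use the dual-free \SDCA\ update of \citet{dualfree}, run without locks as \citet{passcode} do for \SDCA. The state consists of $x$ and of vectors $\alpha_j$ supported on the coordinates of $\phi_j$, with
\begin{equation}\label{eq:inv}
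x=q-\frac\lambda m\sum_j\alpha_j .
\end{equation}
A \emph{pass} is Algorithm~\ref{alg:loop} with a fresh permutation, $h_j:=\phi_j-\langle\alpha_j,\cdot\rangle$ and $\gamma:=\beta\lambda/m$. The core that handles $j$ also sets $\alpha_j^+:=\alpha_j+\beta g$. No other core touches $\alpha_j$ during the pass, and~\eqref{eq:inv} holds again at the barrier.

\begin{proposition}[Contraction of a pass]\label{prop:pass}
Suppose that the contention is at most $c$, and let
\begin{equation}\label{eq:beta}
\beta:=\frac1{\Gamma(1+20c\lambda L/m)},\qquad\Gamma=2^{16}\lceil\log_2m\rceil^2 .
\end{equation}
Then $\mathcal L:=\|x-u\|^2+\frac{\lambda}{10Lm}\sum_j\|\alpha_j-\phi_j'(u)\|^2$ satisfies $\E\mathcal L^+\le(1-\beta/2)\mathcal L$.
\end{proposition}

\subsection{The \WK\ Algorithm}
Algorithm~\ref{alg:wk} places these passes inside an accelerated proximal point method \citep{guler}. It uses the negative momentum of \Kat, with the randomly refreshed reference point of \citet{kovalev}. Mini-batch proximal steps computed by an inner incremental solver were used by \citet{wws}, and combined with variance reduction and momentum by \citet{wangzhang}.

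The only free parameter is the batch size $m\ge2$. We set
\begin{equation}\label{eq:params}
\nu:=\min\Big\{\frac12,\frac mn\Big\},\quad
\delta:=\min\Big\{\frac pm,\Delta\Big\},\quad
\lambda:=\frac{\min\{\nu m,1/\delta\}}{16L},\quad
\theta:=\min\big\{\nu,\sqrt{\lambda\mu}\big\}.
\end{equation}

\begin{algorithm}[t]
\caption{\WK}\label{alg:wk}
\begin{algorithmic}[1]
\STATE Initialize $x=z=\tilde x=x^0$ and compute $f'(\tilde x)$ in parallel
\FOR{rounds $k=1,2,\dots$}
\STATE $y=\theta z+\nu\tilde x+(1-\theta-\nu)x$
\STATE Sample $i_1,\dots,i_m$ independently and uniformly in $\{1,\dots,n\}$
\STATE $c=\min\{p,\ 1+\max_v|\{j:v\in S_{i_j}\}|\}$; \ $\beta$ as in~\eqref{eq:beta}; \ $K=\lceil\frac4\beta\ln\frac{5m}\theta\rceil$
\STATE $\bar u=y-\lambda f'(\tilde x)$; \ $\alpha_j=f_{i_j}'(\tilde x)$ for $j=1,\dots,m$
\STATE Run $K$ lock-free passes on the shared vector $\bar u$, with $\phi_j=f_{i_j}$
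\STATE With probability $\nu$: set $\tilde x\leftarrow x$ and compute $f'(\tilde x)$ in parallel
\STATE $z\leftarrow\big(z+(\bar u-y)/\theta+\frac\theta4x\big)/(1+\frac\theta4)$; \ then $x\leftarrow\bar u$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Lines 3, 6 and 9 are written as dense operations. They take place between passes, so they can be implemented by ordinary lagged updates at a sparse cost (Appendix~\ref{apx:cost}).

\subsection{Convergence and Speedup Results}
\begin{theorem}[Convergence guarantee and cost of \WK]\label{thm:wk}
For every scheduler, the value $x^k$ of $x$ after $k$ rounds satisfies
\[
\E f(x^k)-f(x^*)\le4(1-\theta/10)^k\big(f(x^0)-f(x^*)\big).
\]
For $\epsilon\in(0,1)$, let
\[
W:=m+n+\sqrt{n\kappa}+m\sqrt{\delta\kappa},\qquad \Lambda:=\log^2(m)\log(2d)\log(mn\kappa)\log(4/\epsilon).
\]
Reducing the expected suboptimality by a factor $\epsilon$ takes $\cO(\Lambda W)$ tasks and $\cO(\Lambda W/m)$ barriers in expectation. Under Assumption~\ref{asm:time}, the expected running time is $\cO\big(\Lambda W(\bar w/p+\wm/m)\big)$.
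\end{theorem}

\begin{corollary}[Running time and speedup condition]\label{cor:time}
With $m=\lceil2pR\rceil$, the expected running time of \WK\ is $\tO(\cT)$. If $p\le\sqrt{n/R}$, then the choice $m=\lceil2n/p\rceil$, which does not depend on the durations, gives the time $\tO\big(\frac{\bar w}p(n+\sqrt{n\kappa})\big)$ for all $\kappa$ and $\Delta$.
\end{corollary}

To compare with results stated under a bounded overlap, we view a waiting core as performing empty iterations. At most $\tau$ of them start before a barrier is released.

\begin{corollary}[Cost in terms of the overlap]\label{cor:overlap}
If $2\le\tau\le n$ and each barrier is charged $\tau$ iterations, then \WK\ with $m=\tau$ needs $\tO\big(n+\sqrt{\kappa(n+\tau\min\{p,\Delta\tau\})}\big)$ iterations in expectation.
\end{corollary}

\paragraph{\textit{Comparison to related work.}}
\begin{itemize}
\item For $\kappa\ge n$ and $\Delta=1$, the results of \citet{leblond} and \citet{zhou} give a linear speedup only for $\tau=\cO(1)$. Up to logarithms, ours holds whenever $p\tau\le n$.
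\item On dense data, we replace the term $\tau\sqrt\kappa$ of mini-batch \Kat\ by $\sqrt{p\tau\kappa}$. The gain occurs when $\tau\gg p$, which is the regime observed by Leblond et al. On instances with $L_f\ll\Delta L$, the bound for \Kat\ can be the smaller one.
\item If $w_i$ is proportional to $|S_i|$, the statistics reported by Leblond et al.\ give $\sqrt{n/R}\approx200$ for RCV1 and $\sqrt{n/R}\approx800$ for URL. These figures only indicate scale, since our constants are large.
\end{itemize}

\subsection{Proof Outline of Theorem~\ref{thm:wk}}\label{sec:wkoutline}
We condition on the state at the start of a round. Let $\ell_i(\xi):=f_i(\xi)-f_i(\tilde x)-\langle f_i'(\tilde x),\xi-\tilde x\rangle$, and define the variance-reduced model
\[
F(\xi):=f(\tilde x)+\langle f'(\tilde x),\xi-\tilde x\rangle+\frac1m\sum_{j=1}^m\ell_{i_j}(\xi).
\]
For fixed $\xi$, we have $\E F(\xi)=f(\xi)$. Line~6 establishes~\eqref{eq:inv} with $q=y-\lambda f'(\tilde x)+\frac\lambda m\sum_jf_{i_j}'(\tilde x)$. The point~\eqref{eq:prox} is therefore
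\[
u=\arg\min_\xi\ F(\xi)+\frac1{2\lambda}\|\xi-y\|^2 .
\]
It depends on the batch but not on the scheduler. Let $\Sigma:=\E\frac1m\sum_j\|\ell_{i_j}'(u)\|^2$. The replace-one argument of \citet{bousquet} controls the dependence between $u$ and $F$.

\begin{lemma}[Bias of the model]\label{lem:stab}
$\E[f(u)-F(u)]\le\frac{\nu}{4L}\Sigma$.
\end{lemma}

The weight $\nu$ on the reference point yields a term $-\frac\nu{2L}\Sigma$. One half pays for this bias, and the other half pays for the error $\bar u-u$. Write $e(\xi):=f(\xi)-f(x^*)$ and
\[
P(\xi):=e(\xi)+\frac{\theta^2}{2\lambda}\Big\|z+\frac{\xi-y}\theta-x^*\Big\|^2 .
\]

\begin{lemma}[Inequality for one round]\label{lem:round}
\[
\E P(\bar u)\le\Big(1+\frac\theta{10}\Big)\Big[(1-\theta-\nu)e(x)+\nu e(\tilde x)+\frac{\theta^2}{2\lambda}\|z-x^*\|^2\Big].
\]
\end{lemma}

A Lyapunov function then gives the rate, and~\eqref{eq:graham} gives the running time. The details are in Appendix~\ref{apx:wk}.

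\section{Lower Bounds}\label{sec:lower}
Call a coordinate \emph{discovered} once it has been nonzero in the result of a completed gradient evaluation. Following \citet{carmon}, an algorithm is \emph{zero-respecting} if its query points and its output are supported on discovered coordinates. This includes all the methods of Table~\ref{tab} when started at $0$. Such an algorithm may be randomized, know the $w_i$, choose samples adaptively, and duplicate or abandon evaluations. We charge it $w_i$ for evaluating $f_i'$ on a core, and nothing else.

In this section, $\Delta n$ is an integer and $\kappa\Delta\ge2$. Every instance has $\kappa\Delta\ge1$, so the second condition is mild. An instance is \emph{admissible} if it has the given parameters $n,L,\mu,\Delta$ and satisfies Assumption~\ref{asm:time}. An algorithm \emph{solves} it if its output satisfies $\E\|x-x^*\|^2\le\frac14\|x^*\|^2$. \WK\ does so with $\epsilon=1/(4\kappa)$.

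\begin{theorem}[Lower bound on the running time]\label{thm:lower}
A zero-respecting algorithm on $p$ cores that solves all admissible instances has expected running time at least $\cT/32$ on one of them.
\end{theorem}

Thus $\cT$ is the optimal time up to logarithmic factors. In particular, for $\kappa\ge n$, the largest number of cores that allows a linear speedup is, up to such factors,
\[
\max\Big\{\sqrt{n/R},\ \frac{\sqrt{n/\Delta}}{R}\Big\}.
\]
This gives a precise form to the suggestion of \citet{leblond} that $R$ is the relevant indicator.

A \emph{synchronous uniform mini-batch method} is a zero-respecting algorithm that works in rounds with a fixed batch size $b$, which may depend on the parameters above. In each round, it draws $b$ independent uniform indices. It evaluates their gradients at points supported on the coordinates discovered in earlier rounds, and waits for all the results.

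\begin{proposition}[The price of synchrony]\label{prop:sync}
On any number of cores, a synchronous uniform mini-batch method that solves all admissible instances has expected running time at least $\frac1{34}\min\{\wm\sqrt{\Delta\kappa},\ \bar w\sqrt{n\kappa}\}$ on one of them.
\end{proposition}

For example, take $\Delta=1$, $\kappa\ge n$ and $R=\sqrt n$. In the worst case, these methods then gain at most a constant factor over the sequential time $\bar w\sqrt{n\kappa}$. \WK\ has a near-linear speedup on $n^{1/4}$ cores. Both results are proved in Appendix~\ref{apx:lower}.

\section{Conclusions and Future Work}
We have found the optimal parallel running time for smooth strongly convex finite sums with sample-dependent iteration times, up to logarithmic factors and among zero-respecting algorithms. Lock-free passes attain it, and they provably improve on synchronous uniform mini-batching. The analysis covers sparse inconsistent reads under an adaptive scheduler, because it measures asynchrony by the variation of the memory and not by delays.

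Several questions remain. We have not optimized the constants or the logarithms, and we report no experiments. Our method uses barriers, and the analysis does not cover barrier-free algorithms such as \ASAGA. Cache effects enter our model only through the bounds $w_i$. Finally, $\cT$ is a worst case over durations with a given mean and maximum, and it would be interesting to know the optimal time for each profile $(w_i)$.

\appendix
\paragraph{\textit{Appendix Outline.}}
Appendix~\ref{apx:loop} proves the results on lock-free loops. Appendix~\ref{apx:wk} proves the results on \WK\ and describes its sparse implementation. Appendix~\ref{apx:lower} proves the lower bounds. We use the standard inequality
\begin{equation}\label{eq:coco}
\phi(a)\ge\phi(b)+\langle\phi'(b),a-b\rangle+\frac1{2L}\|\phi'(a)-\phi'(b)\|^2
\end{equation}
for convex $L$-smooth $\phi$ \citep[Theorem~2.1.5]{nesterov}. We also use that a nonnegative $L$-smooth function satisfies $\|\phi'\|^2\le2L\phi$.

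\section{Lock-Free Loops -- Proof of Theorem~\ref{thm:loop} and Corollary~\ref{cor:hog}}\label{apx:loop}
We condition on the past of the loop and on the randomness of the scheduler. This suffices, since the inequality of Theorem~\ref{thm:loop} is linear in the expectations. The execution is then a function of $(j_0,\dots,j_{T-1})$, so all the quantities below are finite.

\subsection{Proof of Lemma~\ref{lem:stale} (staleness in terms of variation)}
Go through the iterations with $v\in S_{j_t}$ in the order of their labels. When one starts, at most $c-1$ of the others are active, so we can give it one of $c$ colors that none of them has. Two iterations $t<t'$ of the same color satisfy $s_t'\le s_{t'}$. For each iteration of a given color, choose two instants in $[s_t,s_t']$ that realize $[\omega_t]_v$. Together they form a nondecreasing sequence. Each color therefore contributes at most $\sV([X]_v)^2$.\qed

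\subsection{Proof of Lemma~\ref{lem:master} (master inequalities)}
\paragraph{\textit{Effect of one iteration.}}
For $v\in S_{j_t}$, let $[\check x_t]_v$ be the average of the values of coordinate $v$ just before and just after iteration $t$ writes to it. Outside $S_{j_t}$, let $\check x_t$ and $\hat x_t$ agree with $x_t$. For any $z\in\R^d$, the write $(t,v)$ changes $\|X-z\|^2$ by exactly
\begin{equation}\label{eq:write}
2\gamma[g_t]_v[z-\check x_t]_v .
\end{equation}
The numbers $[x_t]_v$, $[\hat x_t]_v$ and $[\check x_t]_v$ lie in an interval of length $[\omega_t]_v$. Using convexity at $\hat x_t$ and then at $x_t$, we get
\begin{align}
\langle g_t,z-\check x_t\rangle
&\le h_{j_t}(z)-h_{j_t}(\hat x_t)+\langle g_t,\hat x_t-\check x_t\rangle\nonumber\\
&\le h_{j_t}(z)-h_{j_t}(x_t)+\langle|g_t|+|\bar g_t|,\omega_t\rangle .\label{eq:one}
\end{align}
This holds in every execution.

\paragraph{\textit{Effect of sampling.}}
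Let $\zeta_t:=\E[h_{j_t}'(u)\mid j_0,\dots,j_{t-1}]$ and $z_t:=(\E\|\zeta_t\|^2)^{1/2}$. For independent indices, $\zeta_t=h'(u)$. For a permutation, $\zeta_t$ is the mean of $T-t$ of the vectors $h_j'(u)$ sampled without replacement, so $\E\|\zeta_t-h'(u)\|^2\le\sigma^2/(T-t)$. In both cases,
\begin{equation}\label{eq:Z}
\sum_{t<T}z_t\le T\|h'(u)\|+2\sqrt T\sigma .
\end{equation}
Let $a\le t<T$. The vector $x_a-x_t$ is a function of $j_0,\dots,j_{t-1}$, and $\E\|x_a-x_t\|^2\le V^2$. Hence
\begin{equation}\label{eq:lin}
\E\langle h_{j_t}'(u),x_a-x_t\rangle=\E\langle\zeta_t,x_a-x_t\rangle\le z_tV .
\end{equation}
Given $j_0,\dots,j_{a-1}$, the indices $j_t$ and $j_a$ have the same law. Thus $\E\psi_{j_t}(x_a)=e_a$, and
\begin{equation}\label{eq:exch}
\E[h_{j_t}(x_a)-h_{j_t}(x_t)]\le e_a-e_t+z_tV\le e_a+z_tV .
\end{equation}

\paragraph{\textit{Proof of~\eqref{eq:global}.}}
Sum~\eqref{eq:write} over all writes with $z=u$, and apply~\eqref{eq:one}. By Lemma~\ref{lem:stale} and the Cauchy--Schwarz inequality, $\E\sum_t\langle|g_t|+|\bar g_t|,\omega_t\rangle\le\sqrt c\,GV$. Moreover,
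\[
h_{j_t}(u)-h_{j_t}(x_t)=-\psi_{j_t}(x_t)-\langle h_{j_t}'(u),x_0-u\rangle+\langle h_{j_t}'(u),x_0-x_t\rangle .
\]
Taking expectations and using~\eqref{eq:lin} with $a=0$, and then~\eqref{eq:Z}, gives~\eqref{eq:global}.

\paragraph{\textit{Proof of~\eqref{eq:local}.}}
Fix $[a,b]\in\mathcal I$, and call the events $s$ with $s_a\le s<s_b$ its \emph{window}. Then $\|x_b-x_a\|^2$ is the sum of~\eqref{eq:write}, with $z=x_a$, over the writes in the window. These writes come from three kinds of iterations:
\begin{itemize}
\item \emph{inner} iterations, with $a\le t<b$ and $s_t'\le s_b$, all of whose writes are in the window;
\item \emph{incoming} iterations, with $t<a$, which are active at $s_a$;
\item \emph{outgoing} iterations, with $a\le t<b$ and $s_t'>s_b$, which are active at $s_b$.
\end{itemize}
Write $o_v:=\osc_v[s_a,s_b]$. For inner iterations we use~\eqref{eq:one}. For every other write $(t,v)$ in the window we use $|[x_a-\check x_t]_v|\le o_v$. For each outgoing iteration we also add the convexity inequality
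\[
0\le h_{j_t}(x_a)-h_{j_t}(x_t)+\sum_{v\in S_{j_t}}|[\bar g_t]_v|\,o_v .
\]
This restores the samples that the scheduler has pushed out of the window. We obtain
\begin{align*}
\frac{\|x_b-x_a\|^2}{2\gamma}\le{}&\sum_{t=a}^{b-1}\big(h_{j_t}(x_a)-h_{j_t}(x_t)\big)+\sum_{t\text{ inner}}\langle|g_t|+|\bar g_t|,\omega_t\rangle\\
&+\sum_{\text{other writes }(t,v)}|[g_t]_v|\,o_v+\sum_{t\text{ outgoing}}\ \sum_{v\in S_{j_t}}|[\bar g_t]_v|\,o_v .
\end{align*}
Now sum over $\mathcal I$ and consider the last three sums. Each $|[g_t]_v|$ appears at most once, because a write belongs to at most one window. Each $|[\bar g_t]_v|$ appears at most once, because a label belongs to at most one interval.

For a fixed $v$, each window has at most $c$ incoming and $c$ outgoing iterations that involve $v$. Also, $\sum_{\mathcal I}o_v^2\le\sV([X]_v)^2$. With Lemma~\ref{lem:stale}, this shows that the squares of the coefficients of the $|[g_t]_v|$ sum to at most $3c\,\sV([X]_v)^2$. The same holds for the $|[\bar g_t]_v|$. By Cauchy--Schwarz, the last three sums have total expectation at most $\sqrt{3c}\,GV$. Bounding the first sum by~\eqref{eq:exch} and~\eqref{eq:Z} gives~\eqref{eq:local}.\qed

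\subsection{Proof of Lemma~\ref{lem:chain} (bound on the variation)}
Suppose that the domain of a real sequence $y$ is cut into consecutive pieces. If on piece $k$ we have $|y|\le\eta_k$ and the total variation of $y$ is at most $\eta_k'$, then
\begin{equation}\label{eq:pieces}
\sV(y)^2\le\sum_k\big(4\eta_k^2+\eta_k'^2\big).
\end{equation}
Indeed, the squared increments within piece $k$ sum to at most $\eta_k'^2$. An increment from piece $k$ to another piece $k'$ has square at most $2\eta_k^2+2\eta_{k'}^2$, and each piece is entered and left at most once.

\paragraph{\textit{Decomposition of the path.}}
For $0\le l\le J$, the blocks of level $l$ are the nonempty sets $[k2^l,(k+1)2^l)\cap\{0,\dots,T-1\}$. The \emph{representative} of a block is the first of its labels that minimizes $e_t$. It is deterministic. Let $\pi_l(t)$ be the representative of the block of level $l$ containing $t$. Then $\pi_0(t)=t$ and $\pi_J$ is constant. With $t(s):=\max\{t<T:s_t\le s\}$, we can write
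\[
X(s)=x_{\pi_J(0)}+\sum_{l=0}^{J-1}Y_l(s)+Y(s),
\]
where $Y_l(s):=x_{\pi_l(t(s))}-x_{\pi_{l+1}(t(s))}$ and $Y(s):=X(s)-x_{t(s)}$. The map $Y\mapsto\mathcal V(Y):=(\E\sum_v\sV([Y]_v)^2)^{1/2}$ is a seminorm which vanishes on constant paths. Hence $V\le\sum_l\mathcal V(Y_l)+\mathcal V(Y)$.

\paragraph{\textit{Dyadic scales.}}
Consider a block of level $l+1$. If it contains a single block of level $l$, then $Y_l$ vanishes on it. Otherwise its two halves have representatives $a<b$, and its own representative is one of them. Then $Y_l$ equals $0$ on one half and $\pm(x_b-x_a)$ on the other. The left half has $2^l$ labels and $b-a<2^{l+1}$, so $(b-a)e_a$ is at most twice the sum of $e_t$ over the left half. The intervals $[a,b]$ from different blocks are disjoint. By~\eqref{eq:pieces} and~\eqref{eq:local},
\[
\mathcal V(Y_l)^2\le4\,(4\gamma\cE+2\gamma MV).
\]

\paragraph{\textit{Between two draws.}}
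The writes among the events $s_t\le s<s_{t+1}$ belong to iterations that are active at $s_t$. At most $c$ of them concern coordinate $v$. Let $\eta_t$ be the sum of their absolute values. Then $\sum_t\eta_t^2\le c\gamma^2\sum_t[g_t]_v^2$. On the piece $\{s:t(s)=t\}$, both $|[Y]_v|$ and its total variation are at most $\eta_t$. So~\eqref{eq:pieces} gives $\mathcal V(Y)\le\sqrt{5c}\,\gamma G\le2\gamma M$.

Altogether,
\[
V\le2\gamma M+4J\sqrt{\gamma\cE}+\sqrt{8J^2\gamma M\cdot V}\le2\gamma M+4J\sqrt{\gamma\cE}+4J^2\gamma M+V/2 .
\]
The lemma follows because $J\ge1$.\qed

\subsection{End of the Proof of Theorem~\ref{thm:loop}}
We have $\bar g_t=\psi_{j_t}'(x_t)+h_{j_t}'(u)$ and $g_t=\psi_{j_t}'(\hat x_t)+h_{j_t}'(u)$. Since $\|\psi_j'\|^2\le2L\psi_j$ and $\|\hat x_t-x_t\|\le\|\omega_t\|$, Lemma~\ref{lem:stale} gives
\begin{equation}\label{eq:Q}
Q\le\sqrt{2L\cE}+L\sqrt c\,V,\qquad G\le Q+\sqrt{2L\cE}+2\sqrt T\sigma .
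\end{equation}
Consequently $M\le5\sqrt{cL\cE}+2cLV+6\sqrt{cT}\sigma+T\|h'(u)\|$. Set
\[
A:=\sqrt{\gamma\cE},\quad B:=J\gamma\big(6\sqrt{cT}\sigma+T\|h'(u)\|\big),\quad\tilde V:=V/J,\quad\tilde M:=J\gamma M .
\]
Using $\gamma cLJ^2\le2^{-16}$, the bound on $M$ and Lemma~\ref{lem:chain} become
\[
\tilde M\le5\cdot2^{-8}A+2^{-15}\tilde V+B,\qquad\tilde V\le8A+12\tilde M .
\]
Substituting the second in the first yields $\tilde M\le A/50+2B$, and then $\tilde V\le9A+24B$. Therefore
\[
2\gamma MV=2\tilde M\tilde V\le0.36A^2+37AB+96B^2\le A^2+631B^2 .
\]
From~\eqref{eq:Q}, we also get $\gamma Q^2/L\le4A^2+2^{-15}\tilde V^2\le5A^2+B^2$. It follows that
\[
-2\gamma\cE+2\gamma MV+\frac\gamma2\cE+\frac\gamma{10L}Q^2\le632B^2\le632\cdot37\,J^2\gamma^2\big(cT\sigma^2+T^2\|h'(u)\|^2\big).
\]
As $632\cdot37<2^{16}$, combining this with~\eqref{eq:global} proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:hog}}
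Take $m=n$, $c=p$ and $u=x^*$. When $h=f$ and the indices are independent, $e_t=\E f(x_t)-f(x^*)$. The first part is then Theorem~\ref{thm:loop} with $h_i=f_i$.

An epoch of \Kro\ is Algorithm~\ref{alg:loop} with $h_i=f_i-\langle f_i'(x_0)-D_if'(x_0),\cdot\rangle$. Here $D_i$ is diagonal, with entries $n/|\{k:v\in S_k\}|$ for $v\in S_i$ and $0$ elsewhere, so again $h=f$. \citet[Appendix~A]{leblond} show that $\sigma^2\le\frac1n\sum_i\|f_i'(x_0)-f_i'(x^*)\|^2$. By~\eqref{eq:coco}, this is at most $2L(f(x_0)-f(x^*))$. By strong convexity, the bound of the first part is then at most $\big(\frac4{\gamma\mu T}+4\Gamma p\gamma L\big)(f(x_0)-f(x^*))$. Both terms of the factor are at most $1/4$.\qed

\section{\WK\ -- Proof of Theorem~\ref{thm:wk} and Corollaries~\ref{cor:time} and~\ref{cor:overlap}}\label{apx:wk}

\subsection{Proof of Proposition~\ref{prop:pass} (contraction of a pass)}
The optimality condition for~\eqref{eq:prox} is $u=q-\frac\lambda m\sum_j\phi_j'(u)$. With~\eqref{eq:inv}, it gives $h'(u)=(x-u)/\lambda$. We have $\sigma^2=\frac1m\sum_j\|\alpha_j-\phi_j'(u)\|^2$, $\gamma T=\beta\lambda$, $\Gamma\beta\le1$ and $\Gamma c\gamma\le1/(20L)$. Theorem~\ref{thm:loop} yields
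\[
\E\|x^+-u\|^2+\frac\gamma{10L}Q^2\le(1-2\beta+\Gamma\beta^2)\|x-u\|^2+\Gamma c\gamma\beta\lambda\sigma^2
\le(1-\beta)\|x-u\|^2+\frac{\beta\lambda}{20L}\sigma^2 .
\]
Each $j$ equals $j_t$ for exactly one $t$, and $\alpha_j^+-\phi_j'(u)=(1-\beta)(\alpha_j-\phi_j'(u))+\beta\psi_j'(\hat x_t)$. By convexity of the squared norm,
\[
\frac\lambda{10Lm}\sum_j\E\|\alpha_j^+-\phi_j'(u)\|^2\le(1-\beta)\frac\lambda{10L}\sigma^2+\frac\gamma{10L}Q^2 .
\]
Adding the two inequalities proves the claim.\qed

\subsection{Proof of Lemma~\ref{lem:stab} (bias of the model)}
Let $i_0$ be a fresh uniform index, and let $u^\circ$ be the point obtained in place of $u$ when $i_1$ is replaced by $i_0$. By symmetry, $\Sigma=\E\|\ell_{i_1}'(u)\|^2=\E\|\ell_{i_0}'(u^\circ)\|^2$ and
\[
\E[f(u)-F(u)]=\E[\ell_{i_0}(u)-\ell_{i_1}(u)]=\E[\ell_{i_1}(u^\circ)-\ell_{i_1}(u)] .
\]
The function $F_-:=F-\frac1m\ell_{i_1}$ is convex, and the optimality conditions read
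\[
u+\lambda F_-'(u)=y-\frac\lambda m\ell_{i_1}'(u),\qquad u^\circ+\lambda F_-'(u^\circ)=y-\frac\lambda m\ell_{i_0}'(u^\circ).
\]
Monotonicity of $F_-'$ gives $\|u-u^\circ\|\le\frac\lambda m\|\ell_{i_1}'(u)-\ell_{i_0}'(u^\circ)\|$, so $\E\|u-u^\circ\|^2\le4\lambda^2\Sigma/m^2$. By smoothness of $\ell_{i_1}$ and Cauchy--Schwarz,
\[
\E[\ell_{i_1}(u^\circ)-\ell_{i_1}(u)]\le\frac{2\lambda}m\Sigma+\frac{2L\lambda^2}{m^2}\Sigma\le\frac{4\lambda}m\Sigma\le\frac\nu{4L}\Sigma ,
\]
where we used $\lambda L\le\nu m/16$.\qed

\subsection{Proof of Lemma~\ref{lem:round} (inequality for one round)}
\paragraph{\textit{The exact step.}}
Let $g:=F'(u)=(y-u)/\lambda$. We bound $F(x^*)$ and $F(x)$ from below by the tangent of $F$ at $u$, and $F(\tilde x)$ by applying~\eqref{eq:coco} to each $\ell_{i_j}$. We combine these bounds with the nonnegative weights $\theta$, $1-\theta-\nu$ and $\nu$. Since $\theta x^*+(1-\theta-\nu)x+\nu\tilde x-u=\lambda g-\theta(z-x^*)$, we get
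\begin{multline*}
\theta F(x^*)+(1-\theta-\nu)F(x)+\nu F(\tilde x)\\
\ge F(u)+\lambda\|g\|^2-\theta\langle g,z-x^*\rangle+\frac\nu{2Lm}\sum_j\|\ell_{i_j}'(u)\|^2 .
\end{multline*}
Expanding the square gives
\[
\frac{\theta^2}{2\lambda}\Big(\Big\|z+\frac{u-y}\theta-x^*\Big\|^2-\|z-x^*\|^2\Big)=\frac\lambda2\|g\|^2-\theta\langle g,z-x^*\rangle .
\]
The points $x^*$, $x$ and $\tilde x$ do not depend on the batch. Taking expectations and using Lemma~\ref{lem:stab},
\begin{equation}\label{eq:exact}
\E P(u)\le(1-\theta-\nu)e(x)+\nu e(\tilde x)+\frac{\theta^2}{2\lambda}\|z-x^*\|^2-\frac\nu{4L}\Sigma .
\end{equation}

\paragraph{\textit{The error of the passes.}}
Condition on the batch. A pass visits each $j$ once, so its contention is at most the value $c$ of line~5. Before the first pass, $\alpha_j-\phi_j'(u)=-\ell_{i_j}'(u)$ and $\bar u-u=\frac\lambda m\sum_j\ell_{i_j}'(u)$. Hence initially $\mathcal L\le\frac{\lambda(1+\lambda L)}{L}\cdot\frac1m\sum_j\|\ell_{i_j}'(u)\|^2$. The choice of $K$ ensures $(1-\beta/2)^K\le\theta^2/(25m^2)$. Applying Proposition~\ref{prop:pass} $K$ times and averaging over the batch, we find
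\[
\E\|\bar u-u\|^2\le\frac{\theta^2}{25m^2}\,\frac{\lambda(1+\lambda L)}L\,\Sigma .
\]
The function $P$ is nonnegative and $L_P$-smooth with $L_P:=(1+\lambda L)/\lambda$. By $\|P'\|^2\le2L_PP$ and Young's inequality,
\[
P(\bar u)\le\Big(1+\frac\theta{10}\Big)P(u)+\Big(1+\frac{10}\theta\Big)\frac{L_P}2\|\bar u-u\|^2 .
\]
Since $1+\lambda L\le m$, the last term has expectation at most $\frac{11\theta}{50L}\Sigma\le\frac\nu{4L}\Sigma$. With~\eqref{eq:exact}, this proves the lemma.\qed

\subsection{Lyapunov Function and Convergence Rate}
Define
\[
\Psi:=e(x)+\Big(1+\frac\theta{2\nu}\Big)e(\tilde x)+\Big(1+\frac\theta4\Big)\frac{\theta^2}{2\lambda}\|z-x^*\|^2 .
\]
Since $\theta^2\le\lambda\mu$, strong convexity gives $\frac{\theta^2}{2\lambda}\|x-x^*\|^2\le e(x)$. Line~9 and convexity of the squared norm then give
\[
e(x^+)+\Big(1+\frac\theta4\Big)\frac{\theta^2}{2\lambda}\|z^+-x^*\|^2\le P(\bar u)+\frac\theta4e(x).
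\]
Line~8 gives $\E e(\tilde x^+)=\nu e(x)+(1-\nu)e(\tilde x)$. By Lemma~\ref{lem:round},
\[
\E\Psi^+\le\Big(1+\frac\theta{10}\Big)\Big[\Big(1-\frac\theta4\Big)e(x)+\Big(1+\frac\theta{2\nu}-\frac\theta2\Big)e(\tilde x)+\frac{\theta^2}{2\lambda}\|z-x^*\|^2\Big].
\]
The bracket is at most $(1-\theta/5)\Psi$, because $1+\frac\theta{2\nu}\le\frac32$ and $(1-\frac\theta5)(1+\frac\theta4)\ge1$. Thus $\E\Psi^+\le(1-\theta/10)\Psi$. Initially $\Psi\le(1+\frac32+\frac98)e(x^0)\le4e(x^0)$. This proves the first statement of Theorem~\ref{thm:wk}.

\subsection{Sparse Implementation and Running Time}\label{apx:cost}
\paragraph{\textit{Lagged updates.}}
Consider a round in which the reference point is not refreshed, and a coordinate $v$ outside $\bigcup_jS_{i_j}$. Then $[\bar u]_v=[y-\lambda f'(\tilde x)]_v$, so the round multiplies $([x]_v,[z]_v,[\tilde x]_v,[f'(\tilde x)]_v)$ by a fixed $4\times4$ matrix. We tabulate one more power of this matrix in each round, and store with each coordinate the last round in which it was updated.

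At the start of a round, a loop over the batch assigns each coordinate of $\bigcup_jS_{i_j}$ to the first task that atomically marks it. That task brings it up to date in $\cO(1)$ operations. Lines 3, 5, 6 and 9 are then performed on these coordinates by $\cO(1)$ further loops over the batch. Each coordinate belongs to some $S_i$, so initialization, a refresh and the final output each take $\cO(1)$ loops over all $n$ samples, in which every coordinate is updated. None of this is concurrent with a pass, so the iterates are those of Algorithm~\ref{alg:wk}.

A round therefore consists of $\cO(K)$ loops over the batch and, with probability $\nu\le m/n$, of $\cO(1)$ loops over all samples.

\paragraph{\textit{Number of rounds.}}
We have $1/m\le n/m^2$ if $m\le n$, and $1/m\le\delta$ otherwise. Hence $1/(\nu m)\le2\max\{n/m^2,\delta\}$. From~\eqref{eq:params},
\[
\frac m\theta\le\frac m\nu+4m\sqrt{\kappa\max\Big\{\frac1{\nu m},\delta\Big\}}=\cO(W).
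\]
So $\lceil\frac{10}\theta\ln\frac4\epsilon\rceil=\cO(\frac Wm\log\frac4\epsilon)$ rounds suffice.

\paragraph{\textit{Number of passes.}}
The count $N_v:=|\{j:v\in S_{i_j}\}|$ is binomial with mean at most $\Delta m$, so $\E\exp(N_v)\le\exp(2\Delta m)$. By a union bound, $\max_vN_v$ exceeds $2\Delta m+\ln d+r$ with probability at most $\exp(-r)$. Thus
\[
(\E c^2)^{1/2}\le\min\{p,\ 2\Delta m+\ln d+3\}\le(5+\ln d)\max\{1,\delta m\}.
\]
Since $\lambda L/m\le1/\max\{1,\delta m\}$, we obtain $(\E K^2)^{1/2}=\cO\big(\log^2(m)\log(2d)\log(mn\kappa)\big)$. The bounds on the numbers of tasks and barriers follow.

\paragraph{\textit{Running time.}}
By independence, $\E(\sum_jw_{i_j})^2\le m^2\bar w^2+m\bar w\wm\le(m\bar w+\wm)^2$. By~\eqref{eq:graham} and Cauchy--Schwarz, the loops over the batch in one round take expected time $\cO\big((\E K^2)^{1/2}(m\bar w/p+\wm)\big)$. Refreshes add $\cO(\nu(n\bar w/p+\wm))=\cO(m\bar w/p+\wm)$ per round. Initialization and output add $\cO(n\bar w/p+\wm)$ in total. Multiplying by the number of rounds completes the proof of Theorem~\ref{thm:wk}.\qed

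\subsection{Proof of Corollaries~\ref{cor:time} and~\ref{cor:overlap}}
If $m\ge pR$, the time bound of Theorem~\ref{thm:wk} is $\tO(W\bar w/p)$. For $m=\lceil2pR\rceil$, we have $m\bar w/p\le3\wm$ and $\delta\le\min\{\Delta,1/R\}$, so $W\bar w/p=\cO(\cT)$. For $p^2R\le n$ and $m=\lceil2n/p\rceil$, we have $m\ge pR$ and $m^2\delta\le pm\le3n$, so $W=\cO(n+\sqrt{n\kappa})$. For $m=\tau$, the tasks and the charges for barriers total $\tO(W)$, and $m^2\delta=\tau\min\{p,\Delta\tau\}$.\qed

\section{Lower Bounds -- Proof of Theorem~\ref{thm:lower} and Proposition~\ref{prop:sync}}\label{apx:lower}
We use the chain quadratic of \citet{nesterov}. The first instance below follows \citet{lanzhou}. The second places a single chain on the slow samples.

\begin{lemma}\label{lem:nest}
For every $a>0$, there is a convex $1$-smooth quadratic $\chi$ on some $\R^N$ with the following properties.
\begin{enumerate}
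\item If $x$ is supported on the first $l\ge0$ coordinates, then $\chi'(x)$ is supported on the first $l+1$.
\item Let $\xi$ minimize $a\chi+\frac\mu2\|\cdot\|^2$. If a random $x$ is supported on the first $l$ coordinates, where $l$ is random, and $\E\|x-\xi\|^2\le\frac14\|\xi\|^2$, then $\E\,l\ge\frac18(1+\sqrt{a/\mu})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $r\in(0,1)$ with $r+1/r-2=4\mu/a$, and $N\ge2$ with $r^{2N}\le1/4$. Let
\[
\chi(x):=\frac18\Big(([x]_1-1)^2+\sum_{v<N}([x]_v-[x]_{v+1})^2+(1-r)[x]_N^2\Big).
\]
Its Hessian is tridiagonal and lies between $0$ and the identity, and $\chi'(0)$ is supported on the first coordinate. This gives the first property.

Substitution in the optimality condition shows that $[\xi]_v=r^v$. Hence $\|x-\xi\|^2\ge(r^{2l}-r^{2N})\|\xi\|^2$, and so $\E\,r^{2l}\le1/2$. This implies $\E\,l\ge\mathbb P(l\ge1)\ge1/2$. Next, $\ln^2(1/r)\le r+1/r-2=4\mu/a$, so Jensen's inequality gives $\E\,l\ge\frac{\ln2}{2\ln(1/r)}\ge\frac16\sqrt{a/\mu}$. Averaging the two bounds with weights $1/4$ and $3/4$ concludes the proof.
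\end{proof}

\paragraph{\textit{An instance that requires much work.}}
Take $a=L/(2n)$ and $x=(x^{(1)},\dots,x^{(n)})\in(\R^N)^n$. With block indices modulo $n$, let
\[
f_i(x):=\frac L2\chi(x^{(i)})+\frac\mu{2\Delta}\sum_{k=0}^{\Delta n-1}\|x^{(i+k)}\|^2 .
\]
Each $f_i$ is $L$-smooth because $\kappa\Delta\ge2$. The sparsity is $\Delta$, and $f(x)=\sum_i\big(a\chi(x^{(i)})+\frac\mu2\|x^{(i)}\|^2\big)$. The discovered coordinates of block $i$ form an initial segment, of length $l_i$ say. Only an evaluation of $f_i'$ can extend it, and by at most one coordinate. Applying Lemma~\ref{lem:nest} to a uniformly chosen block, we see that at the time of output
\begin{equation}\label{eq:work}
\E\sum_il_i\ge\frac18\big(n+\sqrt{n\kappa/2}\big).
\end{equation}

\paragraph{\textit{An instance that requires a long chain of evaluations.}}
For an integer $1\le n_1\le\Delta n$, take $a=Ln_1/(2n)$ and, on $\R^N$,
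\[
f_i(x):=\frac L2\chi(x)\,\mathbf 1_{\{i\le n_1\}}+\frac\mu{2\Delta}\|x\|^2\,\mathbf 1_{\{i\le\Delta n\}} .
\]
Again each $f_i$ is $L$-smooth and the sparsity is $\Delta$. Here $f=a\chi+\frac\mu2\|\cdot\|^2$. A coordinate can only be discovered by an evaluation of some $f_i'$ with $i\le n_1$ that starts after all the preceding coordinates were discovered. The final number $l$ of discovered coordinates satisfies
\begin{equation}\label{eq:depth}
\E\,l\ge\frac18\Big(1+\sqrt{\kappa n_1/(2n)}\Big).
\end{equation}

We call \emph{skewed} the durations given by $w_i=\wm$ for $i\le\lfloor n/R\rfloor$, with the rest of the budget $n\bar w$ shared equally among the other samples. They satisfy Assumption~\ref{asm:time}, and $\lfloor n/R\rfloor\ge n/(2R)$.

\paragraph{\textit{Proof of Theorem~\ref{thm:lower}.}}
On the first instance with all $w_i=\bar w$, the running time is at least $\frac{\bar w}p\sum_il_i$. On the second instance with skewed durations and $n_1=\min\{\Delta n,\lfloor n/R\rfloor\}$, it is at least $\wm l$. By~\eqref{eq:work} and~\eqref{eq:depth}, the two expected times are at least $1/16$ times the first and second terms of~\eqref{eq:T}, respectively. The larger one is at least $\cT/32$.\qed

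\paragraph{\textit{Proof of Proposition~\ref{prop:sync}.}}
Use skewed durations. A round contains a sample of duration $\wm$ with probability at least $1-\exp(-b/(2R))\ge\frac13\min\{1,b/R\}$. Whether a round takes place is decided before its indices are drawn. The expected time is therefore at least $\frac13\min\{\wm,b\bar w\}$ times the expected number of rounds.

If $b\ge R$, take the second instance with $n_1=\Delta n$. A round discovers at most one coordinate, so by~\eqref{eq:depth} the expected number of rounds is at least $\frac18\sqrt{\Delta\kappa/2}$. If $b<R$, take the first instance. A round discovers at most $b$ coordinates, so by~\eqref{eq:work} the expected number of rounds is at least $\frac1{8b}\sqrt{n\kappa/2}$. In both cases the claim follows from $24\sqrt2<34$.\qed

\end{document}
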